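\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\SET}{\mathbf{SET}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\PMnd}{\mathbf{PMnd}}
\newcommand{\Beck}{\mathbf{Beck}}
\newcommand{\PTh}{\mathbf{PTh}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Sem}{Sem}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
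\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title{Monadicity without Adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beck's theorem recognises the monadic functors among the right adjoints. Many categories of algebras have no free objects, and we determine what Beck's conditions describe when the adjoint is dropped. Over every complete category, the functors that create small limits and split coequalisers are dual to \emph{pro-monads}. These are the monads on the category of pro-objects that preserve $\kappa$-cofiltered limits, where $\kappa$ is the size of the universe. Pro-monads therefore form a convenient category of monads, in Avery's sense, on every complete category. When the base is locally small, their categories of models are exactly the $\kappa$-filtered colimits of monadic categories. Over an arbitrary base, a flat functor creates split coequalisers if and only if it is a pullback of a monadic functor.

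We then ask whether these categories can be presented by operations, and find that the answer measures the universe. Over sets, all those of size at most $\kappa$ are described by Avery's topological theories if and only if $\kappa$ is weakly compact, and by Manes's equational presentations if and only if $\kappa$ is measurable. Without the size restriction, each statement is equivalent to strong compactness. So is the statement that pro-monads on sets are the algebras for Linton's structure--semantics monad.
\end{abstract}

\section{Introduction}

Our subject is the class of categories that behave like categories of algebras, except that they may lack free objects. We have two aims. The first is to find the theories that correspond to such categories, in the way that monads correspond to monadic categories. The second is to decide when such a theory can be presented by operations.

\subsection{Beck functors}

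Complete lattices and complete Boolean algebras are defined by operations and equations, but their forgetful functors to $\Set$ have no left adjoints \cite{Manes}. They do retain the other familiar features of monadic functors: they create small limits and split coequalisers. We call a functor with these two properties a \emph{Beck functor}.

Categories of this kind go back to Linton \cite{Linton} and Manes \cite{Manes}, and were studied by Reiterman \cite{Reiterman80} and Rosick\'y \cite{Rosicky}. Pavl\'ik \cite{Pavlik} showed that a functor creating all limits and absolute coequalisers is monadic as soon as it has a pointwise codensity monad. He also gave such a functor that is not a limit of categories of algebras for endofunctors.

Avery \cite{Avery} approached the subject from the side of theories. He asked for a \emph{convenient category of monads} on a category $\B$: an enlargement of $\Mnd(\B)$ on which the semantics functor is still full and faithful, and has a left adjoint defined on all of $\CAT/\B$. He constructed one from topologically enriched theories when $\B$ has finite products and ``enough subobjects''. This restrictive condition holds for sets and vector spaces. His theories are defined as the fixed points of an adjunction, and their categories of models are not characterised.

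\subsection{Pro-monads}

A functor into $\B$ can fail to have a codensity monad because the necessary limits are too large. These limits do exist in the category of pro-objects of a complete category $\B$. Here a pro-object is a formal limit of a large $\kappa$-cofiltered diagram, and $\kappa$ is the size of the universe. A \emph{pro-monad} is a monad on pro-objects that preserves $\kappa$-cofiltered limits, and its models are the algebras whose underlying object lies in $\B$. Our first main result, Theorem~\ref{thm:duality}, is the following.

\begin{quote}
\emph{For every complete category $\B$, taking models is a dual equivalence between pro-monads on $\B$ and Beck functors into $\B$. The semantics functor has a left adjoint defined on all of $\CAT/\B$.}
\end{quote}

Thus every complete category has a convenient category of monads, whose objects are defined without reference to their models and whose categories of models can be recognised intrinsically.

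Two further results identify these categories in more familiar terms. If $\B$ is complete and locally small, the Beck functors are exactly the $\kappa$-filtered colimits of monadic functors (Theorem~\ref{thm:filtered}). For any $\B$, a flat functor creates split coequalisers exactly when it is a pullback of a monadic functor (Theorem~\ref{thm:recognition}). Avery showed that the pullbacks of monadic functors are the semantic functors of his general framework \cite[\S5.2]{Avery}, so this solves the recognition problem there for all flat functors.

The ingredients have a history. Codensity monads were related to pro-objects by Kennison and Gildenhuys \cite{KG}, and monads on categories of profinite objects are used in \cite{ACMU}. A pro-monad can be viewed as a flat comonad in profunctors, and such comonads, without flatness, are Thi\'ebaud's theories \cite{Thiebaud}. Our recognition proof adapts Beck's, and has close relatives in Tannaka duality, notably Sch\"appi's theorem for flat fibre functors \cite{Schappi}. The countable iteration used to recover a pro-monad from its models is dual to an argument of Ulmer \cite{Ulmer}; see \cite{Positselski} for a modern account.

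\subsection{Presentations by operations}

A pro-monad on $\Set$ has a pro-set of operations of each arity. The older notions of theory have a set or a space of operations. Our second main result determines exactly when these are enough. It is summarised in Table~\ref{tab:main} and proved in Section~\ref{sec:cardinals}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Notion of theory & Those of size at most $\kappa$ & All of them\\
\midrule
Pro-monads & always & always\\
Topological proto-theories & iff $\kappa$ is weakly compact & iff $\kappa$ is strongly compact\\
Equational presentations & iff $\kappa$ is measurable & iff $\kappa$ is strongly compact\\
Discrete proto-theories & never & never\\
\bottomrule
\end{tabular}
\caption{When a notion of theory describes the Beck functors into $\Set$.}
\label{tab:main}
\end{table}

Strong compactness is also equivalent to each of two structural statements (Theorem~\ref{thm:strong}). One is that, over every locally presentable category, the Beck functors are the closure of the monadic functors under limits. The other is that pro-monads on $\Set$ are the algebras for the structure--semantics monad on discrete theories. The latter settles, for pro-monads on $\Set$, the analogue of a question in \cite[\S11.3]{Avery}.

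The positive statements in the table are infinitary relatives of Reiterman's theorem on finite algebras \cite{Reiterman82}. Ad\'amek and Trnkov\'a \cite{AT} found a different connection with large cardinals: Birkhoff's theorem for large signatures holds if and only if the universe is \emph{not} measurable. They use equations between terms of a fixed signature. Here the signature may vary and the equations may involve implicit operations.

\section{Background material}

In this section we fix our conventions on size, recall the properties of pro-objects that we need, and review the three notions of theory that will be compared with pro-monads.

\subsection{Size and creation}

We work in ZFC with a fixed uncountable inaccessible cardinal $\kappa$. A set is \textbf{small} if it has cardinality less than $\kappa$. As in \cite{Avery}, \textbf{large} means that we are dealing with a set of any size. We write $\Set$ for the category of sets in $V_\kappa$, $\SET$ for the category of all sets, and $\CAT$ for the category of large categories. The \textbf{size} $|\M|$ of a category is its number of morphisms. Completeness and local presentability refer to the universe $V_\kappa$.

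Throughout, $\B$ is a large category and $\lambda$ is an infinite regular cardinal. A category is $\lambda$-small if its size is less than $\lambda$.

Creation is meant strictly: $U$ creates the limit of $D$ if each limit cone on $UD$ is the image of exactly one cone on $D$, and that cone is a limit. A \textbf{split coequaliser} consists of $d_0,d_1\colon x\to y$ and $r\colon y\to z$ for which there are $i\colon z\to y$ and $j\colon y\to x$ with
\[
rd_0=rd_1,\qquad ri=1,\qquad d_0j=1,\qquad d_1j=ir.
\]
We say that $U$ \textbf{creates split coequalisers} if it creates coequalisers of those pairs whose images have a split coequaliser.

\begin{defn}
A functor $U\colon\M\to\B$ between large categories is \textbf{$\lambda$-Beck} if it creates $\lambda$-small limits and split coequalisers. These functors form a full subcategory $\Beck_\lambda(\B)$ of $\CAT/\B$. When $\lambda=\kappa$ we omit $\lambda$.
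\end{defn}

Some authors require a Beck functor to create large limits as well. We do not.

\begin{defn}
A functor $U\colon\M\to\B$ is \textbf{$\lambda$-flat} if each comma category $(b\downarrow U)$ is $\lambda$-cofiltered. It is \textbf{flat} if it is $\omega$-flat.
\end{defn}

Right adjoints are $\lambda$-flat for all $\lambda$. If $\M$ has $\lambda$-small limits and $U$ preserves them, then $U$ is $\lambda$-flat.

\subsection{Pro-objects}

Let $\Pro$ be the free completion of $\B$ under large $\lambda$-cofiltered limits. It is the opposite of the category of $\lambda$-filtered colimits of representables in $[\B,\SET]$, and it contains $\B$ as a full subcategory. The following facts are dual to standard results in \cite[Chapters 1 and 2]{AR}.
\begin{enumerate}[(P1)]
\item $\Pro$ has $\lambda$-cofiltered limits, and $\Pro(-,c)$ sends them to colimits for each $c\in\B$.
\item Each $X\in\Pro$ is the limit of the $\lambda$-cofiltered diagram $(X\downarrow\B)\to\Pro$. In particular, $\phi$ is invertible if $\Pro(\phi,c)$ is bijective for all $c\in\B$. The diagram may be replaced by one indexed by a $\lambda$-directed poset.
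\item Restriction to $\B$ is an equivalence from the endofunctors of $\Pro$ preserving $\lambda$-cofiltered limits to the functors $\B\to\Pro$.
\item The inclusion $\B\to\Pro$ preserves $\lambda$-small limits. If $\B$ has $\lambda$-small limits, then $\Pro$ has all large limits.
\end{enumerate}
The construction of filtered colimits of sets turns (P1) into the following statement.

\begin{lem}\label{lem:approx}
Let $(p_i\colon X\to X_i)$ be a $\lambda$-cofiltered limit in $\Pro$, let $F\colon\Pro\to\Pro$ preserve it, and let $c\in\B$. Every morphism $FX\to c$ factors through some $Fp_i$. If $u,v\colon FX_i\to c$ satisfy $u\,Fp_i=v\,Fp_i$, then $u\,Ft=v\,Ft$ for some $t\colon X_j\to X_i$ in the diagram. \qed
\end{lem}

\subsection{Theories over sets}\label{sec:theories}

Given $U\colon\M\to\Set$ and a small set $n$, an \textbf{$n$-ary operation} on $\M$ is a natural transformation $U^n\to U$. We write $\Op_\M(n)$ for the set of these.

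A \textbf{proto-theory} is a bijective-on-objects functor $L\colon\Set^{\op}\to\mathcal L$ with $\mathcal L$ large. A \textbf{model} is a small set $d$ with a functor $\Gamma\colon\mathcal L\to\Set$ such that $\Gamma L=\Set(-,d)$. Homomorphisms are functions commuting with every $\Gamma(l)$. Proto-theories form a category $\PTh$, and the semantics functor $\Sem_0\colon\PTh^{\op}\to\CAT/\Set$ has a left adjoint $\Str_0$, whose hom-sets are
\[
\Str_0(U)(n,k)=\Nat(U^n,U^k)=\Op_\M(n)^k .
\]
Every monadic functor into $\Set$ is isomorphic to some $\Sem_0(L)$. Every $\Sem_0(L)$ is a pullback of a monadic functor along a limit-preserving functor, and so is Beck. See \cite{Linton} and \cite[Chapters 4, 5 and 7]{Avery}.

In a \textbf{topological proto-theory}, $\mathcal L$ is enriched in spaces \cite[Chapter 9]{Avery}. Its models are those for which $l\mapsto\Gamma(l)(f)$ is locally constant for each $f\colon n\to d$. We write $\Sem_t(L)$ for the resulting forgetful functor. The theory $\Str_t(U)$ is $\Str_0(U)$ with the coarsest topologies making all evaluations $\gamma\mapsto\gamma_m(f)$ locally constant.

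An \textbf{equational presentation} \cite{Manes}, \cite[\S10.3]{Avery} consists of a large set $\Omega$ of operation symbols of small arities and a set $E$ of equations. An equation is a pair of operations, of the same arity, on the category $\M_\Omega$ of all small $\Omega$-algebras. These operations need not be terms. The full subcategory of $\M_\Omega$ on which the equations hold is said to be \textbf{equationally presentable}, as is anything isomorphic to it over $\Set$.

The \textbf{monadic hull} over $\B$ is the smallest replete full subcategory of $\CAT/\B$ that contains the monadic functors and is closed under large limits. Equationally presentable categories lie in the monadic hull over $\Set$. Indeed, $\M_\Omega$ is a product of monadic categories, one for each symbol. The two sides of the equations define two functors $\M_\Omega\rightrightarrows\M_{\Omega'}$, where $\Omega'$ has one symbol for each equation, and we take their equaliser.

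\section{The structure--semantics adjunction for pro-monads}

In this section we define pro-monads and their models, and construct the structure functor.

\begin{defn}
A \textbf{$\lambda$-pro-monad} on $\B$ is a monad $(T,\eta,\mu)$ on $\Pro$ such that $T$ preserves $\lambda$-cofiltered limits. With monad morphisms these form a category $\PMnd_\lambda(\B)$. A \textbf{model} of $T$ is a $T$-algebra $(c,\xi)$ with $c\in\B$. We write $\Mod(T)$ for the full subcategory of $\Pro^T$ on the models, and $\Sem(T)\colon\Mod(T)\to\B$ for the forgetful functor. When $\lambda=\kappa$ we omit $\lambda$.
\end{defn}

By (P3), a $\lambda$-pro-monad is determined by its restriction to $\B$. Also by (P3), every monad on $\B$ extends to a $\lambda$-pro-monad with the same models, and this embeds $\Mnd(\B)$ as a full subcategory of $\PMnd_\lambda(\B)$.

\begin{prop}\label{prop:adjunction}
Let $U\colon\M\to\B$. Suppose that $\B$ has $\lambda$-small limits or that $U$ is $\lambda$-flat. Then $\M\to\B\to\Pro$ has a pointwise codensity monad $\Str(U)$, this is a $\lambda$-pro-monad, and
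\[
(\CAT/\B)(U,\Sem(S))\cong\PMnd_\lambda(\B)(S,\Str(U))
\]
naturally in $S$.
\end{prop}

\begin{proof}
The codensity monad $T$ is given by $TX=\lim_{f\colon X\to Um}Um$. Equivalently, $TX$ represents the functor
\[
Y\mapsto\Nat\bigl(\Pro(X,U-),\Pro(Y,U-)\bigr).
\]
For $X\in\B$ this limit exists by (P4) or (P1). If $X=\lim X_i$ is a $\lambda$-cofiltered limit, then $\Pro(X,U-)=\colim\Pro(X_i,U-)$ by (P1). So if each $TX_i$ exists, then $\lim TX_i$ represents the functor associated with $X$. Together with (P2), this shows that $T$ is defined everywhere and preserves $\lambda$-cofiltered limits.

By \cite[Theorem II.1.1]{Dubuc}, monad morphisms $S\to T$ correspond naturally to liftings of $\M\to\Pro$ to $\Pro^S$. These liftings are exactly the functors $\M\to\Mod(S)$ over $\B$.
\end{proof}

We shall need the explicit form of this correspondence. For $f\colon X\to Um$, write $\pi_f\colon TX\to Um$ for the limit projection. Then
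\begin{equation}\label{eq:pi}
\pi_f\,\eta=f,\qquad \pi_f\,Tg=\pi_{fg},\qquad Uh\,\pi_f=\pi_{Uh\,f},\qquad \pi_f\,\mu=\pi_{\pi_f}.
\end{equation}
The unit $K\colon\M\to\Mod(\Str(U))$ sends $m$ to $(Um,\pi_1)$. The counit $S\to\Str(\Sem(S))$ has composite $\xi\circ Sf$ with $\pi_f$, for each model $(c,\xi)$ and each $f\colon X\to c$.

\section{Recognising categories of models}

In this section we prove Beck's theorem with flatness in place of a left adjoint. No assumption is made on $\B$.

\begin{thm}\label{thm:recognition}
For a $\lambda$-flat functor $U\colon\M\to\B$, the following are equivalent:
\begin{enumerate}[(i)]
\item $U$ creates split coequalisers;
\item $K\colon\M\to\Mod(\Str(U))$ is an isomorphism;
\item $U$ is a pullback of a monadic functor.
\end{enumerate}
\end{thm}

\begin{proof}
Write $T=\Str(U)$. By definition $\Sem(T)$ is a pullback of $\Pro^T\to\Pro$, so (ii) implies (iii). To keep the codomain large, one may replace $\Pro$ by its full subcategory on the objects $T^nb$. Monadic functors create split coequalisers. This property is stable under pullback, because all functors preserve split coequalisers. So (iii) implies (i). We now assume (i) and prove (ii) in five steps.

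\emph{Step 1: if $p\colon n\to m$ is such that $Up$ has a section $i$, then $p$ is a coequaliser.} In $(Un\downarrow U)$, the morphism $p$ maps both $(n,1)$ and $(n,i\,Up)$ to $(m,Up)$. Cofilteredness gives an object $(n',j)$ and $d_0,d_1\colon n'\to n$ with
\[
Ud_0\,j=1,\qquad Ud_1\,j=i\,Up,\qquad pd_0=pd_1 .
\]
So $Up$ is a split coequaliser of $Ud_0$ and $Ud_1$. Since $p$ lifts it, $p$ is the coequaliser of $d_0$ and $d_1$.

\emph{Step 2: $U$ is faithful.} Let $u,v\colon m\to m'$ satisfy $Uu=Uv$. They are parallel morphisms $(m,1)\to(m',Uu)$ in $(Um\downarrow U)$, so they are equalised by some $p\colon(n,j)\to(m,1)$. Then $p$ is epic by Step 1, and $u=v$.

\emph{Step 3: $K$ is full.} Let $g\colon Km\to Km'$ be a homomorphism, so that $g\pi_1=\pi_1\,Tg=\pi_g$. This is an equation in the filtered colimit
\[
\Pro(TUm,Um')=\colim_{j\colon Um\to Un}\B(Un,Um').
\]
Hence there are $p\colon(n,j)\to(m,1)$ and $p'\colon(n,j)\to(m',g)$ with $g\,Up=Up'$. By Step 1, $p$ is a coequaliser of some pair, and by Step 2, $p'$ coequalises that pair. So $p'=hp$ for some $h$, and $Uh=g$ because $Up$ is epic.

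\emph{Step 4: $K$ is injective on objects.} If $Km=Km'$, then Step 3 gives $h\colon m\to m'$ with $Uh=1$. Both $h$ and $1_m$ lift the split coequaliser $1_{Um}$ of the pair $(1_{Um},1_{Um})$. So $m=m'$.

\emph{Step 5: $K$ is surjective on objects.} Let $(c,\xi)$ be a model. By Lemma~\ref{lem:approx} we can write $\xi=r\pi_i$ with $i\colon c\to Um$ and $r\colon Um\to c$. Then $ri=\xi\eta=1$. By \eqref{eq:pi},
\[
r\,\pi_1\,T\pi_i=r\,\pi_i\,\mu=\xi\mu=\xi\,T\xi=\xi\,Tr\,T\pi_i .
\]
Lemma~\ref{lem:approx} therefore gives $h\colon(m',i')\to(m,i)$ with $r\,\pi_1\,TUh=\xi\,Tr\,TUh$. Since $\pi_1\,TUh=Uh\,\pi_1$, we may replace $(m,i,r)$ by $(m',i',r\,Uh)$ and assume that $r$ is a homomorphism $Km\to(c,\xi)$.

Now $r\pi_1=\xi\,Tr=r\pi_{ir}$. As in Step 3, there are $j\colon Um\to Un$ and $d_0,d_1\colon n\to m$ with
\[
Ud_0\,j=1,\qquad Ud_1\,j=ir,\qquad r\,Ud_0=r\,Ud_1 .
\]
So $r$ is a split coequaliser, and it lifts to some $m\to m''$. Both $Km''$ and $(c,\xi)$ make $r$ a homomorphism out of $Km$. Since $Tr$ is split epic, they are equal.
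\end{proof}

\begin{cor}\label{cor:beck}
Suppose $\B$ has $\lambda$-small limits. Then $U\colon\M\to\B$ is $\lambda$-Beck if and only if it is isomorphic to some $\Sem(T)$, and in that case $K$ is an isomorphism. Thus $\Beck_\lambda(\B)$ is reflective in $\CAT/\B$, with reflection $\Sem\circ\Str$.
\end{cor}

\begin{proof}
A $\lambda$-Beck functor is $\lambda$-flat, so Theorem~\ref{thm:recognition} applies to it. Conversely, $\Pro^T\to\Pro$ creates limits and split coequalisers, and $\B\to\Pro$ preserves $\lambda$-small limits and split coequalisers. So $\Sem(T)$ is $\lambda$-Beck. The adjunction of Proposition~\ref{prop:adjunction} is therefore idempotent, which gives the last claim.
\end{proof}

\section{A convenient category of monads}

In this section we show that, for uncountable $\lambda$, every $\lambda$-pro-monad can be recovered from its models. The following lemma supplies enough models. It is the dual of Ulmer's argument, and we give the proof in the form that we need.

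\begin{lem}\label{lem:ulmer}
Let $\lambda$ be uncountable and let $\B$ have $\lambda$-small limits. Let $T$ be a $\lambda$-pro-monad, $(A,\alpha)$ a $T$-algebra, and $q_0\colon A\to c_0$ a morphism with $c_0\in\B$. Then $q_0=p_0q$ for some homomorphism $q$ from $(A,\alpha)$ to a model $(c,\xi)$ and some $p_0\colon c\to c_0$.

If $(e,\zeta)$ is a model and $w\colon c_0\to e$ is such that $wq_0$ is a homomorphism, then we can arrange that $wp_0$ is a homomorphism.
\end{lem}

\begin{proof}
We recursively construct $q_{n+1}\colon A\to c_{n+1}$ with $c_{n+1}\in\B$, together with $t_n\colon c_{n+1}\to c_n$ and $a_n\colon Tc_{n+1}\to c_n$, such that:
\begin{enumerate}[(1)]
\item $t_nq_{n+1}=q_n$ and $a_n\,Tq_{n+1}=q_n\alpha$;
\item $a_n\eta=t_n$;
\item $t_{n-1}a_n=a_{n-1}\,Tt_n$, if $n\geq1$;
\item $a_{n-1}\,Ta_n=a_{n-1}\,\mu\,TTt_n$, if $n\geq1$;
\item $wa_0=\zeta\,T(wt_0)$, if $n=0$ and $w$ is given.
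\end{enumerate}
Both $T$ and $TT$ preserve the limit expressing $A$ in (P2). Applying Lemma~\ref{lem:approx} to $q_n\alpha$, and using cofilteredness of $(A\downarrow\B)$, we can satisfy (1).

The remaining equations then hold after restriction to $A$. Both sides of (2) give $q_n$ when composed with $q_{n+1}$. Both sides of (3) give $q_{n-1}\alpha$, and both sides of (5) give $wq_0\alpha$, when composed with $Tq_{n+1}$. The two sides of (4) give $q_{n-1}\,\alpha\,T\alpha$ and $q_{n-1}\,\alpha\mu$ when composed with $TTq_{n+1}$, and these are equal.

By Lemma~\ref{lem:approx}, there is $u\colon c'\to c_{n+1}$ in $(A\downarrow\B)$ such that these equations hold after composing with $u$, $Tu$ or $TTu$ respectively. Replacing $(c_{n+1},t_n,a_n)$ by $(c',t_nu,a_n\,Tu)$ completes the step.

Let $(p_n\colon c\to c_n)$ be the limit in $\B$ of the chain $(t_n)$. As $\lambda$ is uncountable, it exists and is also a limit in $\Pro$. The $q_n$ induce $q\colon A\to c$. By (3) there is a unique $\xi\colon Tc\to c$ with $p_n\xi=a_n\,Tp_{n+1}$ for all $n$. Using (2), (4) and (1) in turn,
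\begin{align*}
p_n\,\xi\,\eta&=a_n\,\eta\,p_{n+1}=p_n,\\
p_n\,\xi\,T\xi&=a_n\,Ta_{n+1}\,TTp_{n+2}=a_n\,\mu\,TTp_{n+1}=p_n\,\xi\,\mu,\\
p_n\,\xi\,Tq&=a_n\,Tq_{n+1}=p_n\,q\,\alpha .
\end{align*}
So $(c,\xi)$ is a model and $q$ is a homomorphism. Finally, (5) gives $wp_0\xi=\zeta\,T(wp_0)$.
\end{proof}

\begin{prop}\label{prop:counit}
If $\lambda$ is uncountable and $\B$ has $\lambda$-small limits, then the counit $T\to\Str(\Sem(T))$ is invertible for every $\lambda$-pro-monad $T$.
\end{prop}

\begin{proof}
By (P3) it suffices to consider the component at $b\in\B$. Write $U=\Sem(T)$, and let $A$ be the free algebra on $b$. The objects of $(b\downarrow U)$ correspond to homomorphisms $h\colon A\to m$ with $m$ a model, and the counit is the induced morphism $A\to\lim_h Um$. This limit is $\lambda$-cofiltered by Corollary~\ref{cor:beck}. By (P1) and (P2), it remains to show that
\[
\colim_{h\colon A\to m}\B(Um,d)\longrightarrow\Pro(A,d)
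\]
is bijective for each $d\in\B$. It is surjective by Lemma~\ref{lem:ulmer}.

For injectivity, represent two elements by $r,r'\colon Um\to d$ at a common index $h$, and suppose $rh=r'h$. By Lemma~\ref{lem:approx}, $h$ factors as $wq_0$, where $w\colon c_0\to Um$ lies in $\B$ and $rw=r'w$. The second part of Lemma~\ref{lem:ulmer} gives a homomorphism of models $wp_0$, under $A$, that equalises $r$ and $r'$. So the two elements are equal.
\end{proof}

\begin{thm}\label{thm:duality}
Let $\lambda$ be uncountable and let $\B$ have $\lambda$-small limits. Then
\[
\Sem\colon\PMnd_\lambda(\B)^{\op}\to\CAT/\B
\]
extends the semantics of monads, has a left adjoint, and is full and faithful. It restricts to an equivalence
\[
\PMnd_\lambda(\B)^{\op}\simeq\Beck_\lambda(\B).
\]
In particular, $\PMnd(\B)$ is a convenient category of monads on every complete category $\B$.
\end{thm}

\begin{proof}
Combine Proposition~\ref{prop:adjunction}, Corollary~\ref{cor:beck} and Proposition~\ref{prop:counit}.
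\end{proof}

For example, complete lattices and complete Boolean algebras are each the models of an essentially unique pro-monad on $\Set$. The same holds for the algebras of an arbitrary endofunctor of a complete category.

\begin{remark}
Uncountability is needed in Proposition~\ref{prop:counit}. Take $\lambda=\omega$ and $\B=[0,1]$, so that $\Pro$ is the set of filters under reverse inclusion. The assignment
\[
F\mapsto\{1\}\cup\{x\mid x>y\text{ for some }y\in F\}
\]
is a non-constant $\omega$-pro-monad whose only model is $1$, so its counit is not invertible. Nevertheless, by Corollary~\ref{cor:beck}, the $\omega$-pro-monads with invertible counit form a convenient category of monads on every finitely complete category.
\end{remark}

\section{Pro-monads as limits of monads}

Avery proposed that a convenient category of monads should stand to monads as profinite groups stand to finite groups. In this section we show that pro-monads do so. From now on $\lambda=\kappa$.

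\begin{thm}\label{thm:filtered}
Let $\B$ be complete and locally small.
\begin{enumerate}[(i)]
\item A functor into $\B$ is Beck if and only if it is a $\kappa$-filtered colimit of monadic functors in $\CAT/\B$.
\item Every pro-monad is a $\kappa$-cofiltered limit of monads, and $\Mnd(\B)$ is codense in $\PMnd(\B)$.
\item $\PMnd(\B)$ has all large limits and colimits, and $\Sem$ sends its colimits to limits in $\CAT/\B$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that Beck functors are closed under $\kappa$-filtered colimits. Let $\M=\colim\M_j$ be such a colimit. Any functor from a small category to $\M$ factors through some $\M_j$, and any two factorisations agree at a later stage.

So a small diagram $D$ in $\M$ comes from some $\M_j$, where a given limit cone in $\B$ can be lifted. Two liftings in $\M$ come from a common stage, where they coincide. In particular, the transition functors preserve the lifted cone. Any cone on $D$ comes from some stage and factors there through the lifted cone, and two factorisations again coincide at a common stage. The same argument applies to split coequalisers.

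It follows that the reflection $R=\Sem\circ\Str$ preserves $\kappa$-filtered colimits as an endofunctor of $\CAT/\B$. If $V\colon\mathcal S\to\B$ has small domain, then each $(b\downarrow V)$ is small. By (P4), $\Str(V)$ is then isomorphic to an ordinary monad, so $R(\mathcal S)$ is monadic. Any $\M$ is the $\kappa$-filtered union of its small subcategories $\mathcal S$. Hence, if $\M\to\B$ is Beck,
\[
\M\cong R(\M)\cong\colim_{\mathcal S}R(\mathcal S).
\]
This proves (i), and by Theorem~\ref{thm:duality} it proves the first claim of (ii).

The small categories over $\B$ are dense in $\CAT/\B$. Their reflections are therefore dense in $\Beck(\B)$ \cite[Proposition 10.1.4]{Avery}. A full subcategory containing a dense one is dense \cite[Theorem 5.13]{Kelly}, so the monadic functors are dense in $\Beck(\B)$. This completes (ii). Part (iii) holds because $\Beck(\B)$ is reflective in the complete and cocomplete category $\CAT/\B$.
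\end{proof}

\begin{remark}\label{rem:avery}
Proposition 10.1.5 and Theorem 10.2.7 of \cite{Avery} state the analogue of (ii) for complete topological proto-theories. These statements fail over $\Set$, because $\Str_t$ of a finite diagram need not be discrete. We do not use them.

To see the failure, let $L=\Str_t(V)$, where $V\colon 1\to\Set$ picks out a two-element set. Then $L$ is complete by \cite[Theorem 9.4.7]{Avery}, and its space of $\mathbb N$-ary operations is the compact space $2^{2^{\mathbb N}}$. A continuous morphism from $L$ to the discrete theory of a monad $T$ must therefore identify two projections. This forces every $TX$ to have at most one element. Limits of theories are computed on hom-spaces, so $L$ is not a limit of monads.
\end{remark}

\section{Operations and compactness}

Passing from a pro-set to its limit can lose information. In this section we describe the conditions on $\kappa$ that prevent this, and apply them to the operations of a Beck functor.

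\subsection{Compactness of the universe}

Recall from \cite{Kanamori} that the inaccessible cardinal $\kappa$ is
\begin{itemize}
\item \textbf{weakly compact} if every tree of height $\kappa$ with small levels has a cofinal branch;
\item \textbf{measurable} if there is a non-principal $\kappa$-complete ultrafilter on $\kappa$;
\item \textbf{strongly compact} if every $\kappa$-complete filter on a set extends to a $\kappa$-complete ultrafilter.
\end{itemize}
For a cardinal $\nu\geq\kappa$, consider the following two conditions on all $\kappa$-directed preordered sets $I$ of cardinality at most $\nu$.
\begin{description}
\item[$(\mathrm L_\nu)$] Every inverse system of non-empty small sets indexed by $I$ has non-empty limit.
\item[$(\mathrm U_\nu)$] There is a $\kappa$-complete ultrafilter on $I$ containing every set $\{j\mid j\geq i\}$.
\end{description}
We call an ultrafilter as in $(\mathrm U_\nu)$ \textbf{fine}. If $D$ is a $\kappa$-complete ultrafilter on $I$, any family $(x_j)_{j\in I}$ in a small set is constant on a member of $D$. We write $\lim_D x_j$ for this value.

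We shall also use the usual description of ultrafilters by partitions. The partitions of a set into fewer than $\kappa$ blocks are $\kappa$-directed under refinement. A $\kappa$-complete ultrafilter is the same as a compatible choice of one block from each. The next lemma is standard; compare \cite{Jech}.

\begin{lem}\label{lem:cardinals}
\begin{enumerate}[(i)]
\item $(\mathrm U_\nu)$ implies $(\mathrm L_\nu)$.
\item $(\mathrm L_\kappa)$ holds if and only if $\kappa$ is weakly compact.
\item If $\kappa$ is measurable, then $(\mathrm U_\kappa)$ holds.
\item If $\kappa$ is strongly compact, then every $(\mathrm U_\nu)$ holds. If every $(\mathrm L_\nu)$ holds, then $\kappa$ is strongly compact.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose $z_j\in Z_j$ for each $j$. For each $i$, take $\lim_D$ of the images of the $z_j$ in $Z_i$. These elements are compatible.

A $\kappa$-directed preordered set of cardinality at most $\kappa$ receives a cofinal monotone map from the ordinal $\kappa$. Inverse systems indexed by $\kappa$ give trees, whose cofinal branches are the points of the limit, and conversely. This proves (ii). Pushing a non-principal $\kappa$-complete ultrafilter forward along the cofinal map proves (iii).

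For (iv), the final segments of $I$ generate a $\kappa$-complete filter, and any extension to a $\kappa$-complete ultrafilter is fine. Conversely, let $F$ be a $\kappa$-complete filter. In each partition into fewer than $\kappa$ blocks, some block meets every member of $F$. These blocks form an inverse system, and a point of its limit is a $\kappa$-complete ultrafilter extending $F$.
\end{proof}

Call a space \textbf{$\kappa$-profinite} if it is the limit of a $\kappa$-directed inverse system of small discrete spaces.

\begin{lem}\label{lem:compact}
Assume $(\mathrm L_\nu)$. Let $Z=\lim_{i\in I}Z_i$ be such a limit, with $|I|\leq\nu$.
\begin{enumerate}[(i)]
\item For each $i$ there is $j\geq i$ such that $Z_j$ and $Z$ have the same image in $Z_i$.
\item For each small set $W$, the canonical map from $\colim_i\Set(Z_i,W)$ to the set of locally constant functions $Z\to W$ is bijective.
\end{enumerate}
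\end{lem}

\begin{proof}
(i) If $z\in Z_i$ is not in the image of $Z$, its fibres in the $Z_j$ form a system with empty limit. So one of these fibres is empty. Take an upper bound of the resulting indices over all such $z$.

(ii) Injectivity follows from (i). Given a locally constant $g$, let $Y_i\subseteq Z_i$ consist of the points over which $g$ is not constant. The $Y_i$ form a subsystem, whose limit is empty by local constancy. So some $Y_i$ is empty, and $g$ factors through the image of $Z$ in $Z_i$. By (i), it factors through some $Z_j$.
\end{proof}

\begin{lem}\label{lem:closed}
If $\kappa$ is strongly compact, every continuous map between $\kappa$-profinite spaces is closed.
\end{lem}

\begin{proof}
Let $\phi\colon\lim_I Z_i\to\lim_J Z'_j$ be continuous, let $C$ be closed, and let $y$ lie in the closure of $\phi(C)$. For each $j$, choose $x_j\in C$ such that $\phi(x_j)$ and $y$ agree in $Z'_j$. Let $D$ be fine on $J$, and define $x$ by taking $\lim_D$ in each $Z_i$. Every neighbourhood of $x$ contains $x_j$ for $D$-almost all $j$. Hence $x\in C$, and continuity and fineness give $\phi(x)=y$.
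\end{proof}

\subsection{Beck functors into sets}

Let $U\colon\M\to\Set$ be Beck. By Corollary~\ref{cor:beck}, $U$ is faithful and reflects isomorphisms, and it sends only identities to identities. Call a subset of $Um$ a \textbf{subalgebra} if its inclusion lifts to a morphism into $m$.

\begin{lem}\label{lem:subalgebras}
\begin{enumerate}[(i)]
\item A surjection $Um\to d$ whose kernel is a subalgebra of $m\times m$ lifts to a morphism out of $m$.
\item Intersections of subalgebras and images of morphisms are subalgebras.
\item A function $Um\to Um'$ whose graph is a subalgebra lifts to a morphism $m\to m'$.
\end{enumerate}
\end{lem}

\begin{proof}
A surjection is a split coequaliser of its kernel pair, which proves (i). Intersections are small limits. For images, apply (i) to the kernel pair of the morphism, and factor the morphism through the resulting coequaliser. In (iii), the projection from the graph to $m$ is bijective, hence invertible.
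\end{proof}

For a small set $n$, let $I_n$ be the set of pairs $i=(m_i,f_i)$ in $(n\downarrow U)$ such that no proper subalgebra contains the image of $f_i$. By taking equalisers, we see that there is at most one morphism from such a pair to any object of $(n\downarrow U)$. Write $j\geq i$ if there is one from $j$ to $i$; it is then surjective.

Taking generated subalgebras of products shows that $I_n$ is $\kappa$-directed, and that every object of $(n\downarrow U)$ receives a morphism from a member of $I_n$. Therefore
\begin{equation}\label{eq:op}
\Op_\M(n)=\lim_{i\in I_n}Um_i,\qquad\text{with projections }\ev_i(\gamma)=\gamma_{m_i}(f_i).
\end{equation}
The limit topology is the topology of $\Str_t(U)$. Note that $|I_n|\leq\max(|\M|,\kappa)$.

Let $\Omega$ be the signature consisting of all operations on $\M$. Each object of $\M$ is then an $\Omega$-algebra.

\begin{prop}\label{prop:embedding}
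Assume $(\mathrm L_\nu)$ and $|\M|\leq\nu$. Then each $\ev_i$ is surjective, and $\M\to\M_\Omega$ identifies $\M$ with a full subcategory of $\M_\Omega$ closed under homomorphic images.
\end{prop}

\begin{proof}
The transition maps in \eqref{eq:op} are surjective, so $\ev_i$ is surjective by Lemma~\ref{lem:compact}(i). Thus the subalgebra generated by $Y\subseteq Um$ consists of the values of operations on $Y$. In particular, every subset closed under $\Omega$ is a subalgebra.

This applies to the graph of an $\Omega$-homomorphism, so $\M\to\M_\Omega$ is full by Lemma~\ref{lem:subalgebras}(iii). It is injective on objects because only identities lie over identities.

It also applies to the kernel of a surjective $\Omega$-homomorphism $r\colon m\to A$. So $r$ lifts to some $m\to m'$ in $\M$. The $\Omega$-algebras $m'$ and $A$ have the same underlying set and both make the surjection $r$ a homomorphism. Hence they are equal.
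\end{proof}

\subsection{Beck functors into locally presentable categories}

Over a general base, the operations of $U$ are the natural transformations $\B(b,U-)\to\B(b',U-)$. Under strong compactness, they detect isomorphisms.

\begin{prop}\label{prop:conservative}
Let $\kappa$ be strongly compact and $\B$ locally presentable. Let $Q$ be a morphism in $\Beck(\B)$ that induces a bijection on operations for all $b,b'\in\B$. Then $Q$ is an isomorphism.
\end{prop}

\begin{proof}
The operations of $U$ form the set $\Pro(b',\Str(U)b)$. By Theorem~\ref{thm:duality} and (P3), it suffices to prove that a morphism $\phi\colon X\to Y$ in $\Pro$ is invertible whenever $\Pro(a,\phi)$ is bijective for all $a\in\B$.

Write $X=\lim X_i$ as a $\kappa$-directed limit of objects of $\B$. Then $\Pro(a,X)=\lim\B(a,X_i)$ is $\kappa$-profinite. By Lemma~\ref{lem:approx}, morphisms of $\Pro$ induce continuous maps between such spaces. So each $\Pro(a,\phi)$ is a homeomorphism by Lemma~\ref{lem:closed}.

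Choose a small dense subcategory $\mathcal A$ of $\B$, and write $C(Z,W)$ for the set of locally constant functions $Z\to W$. For $c\in\B$ we have
\[
\Pro(X,c)=\colim_i\int_{a\in\mathcal A}\Set\bigl(\B(a,X_i),\B(a,c)\bigr)
\cong\int_{a\in\mathcal A}C\bigl(\Pro(a,X),\B(a,c)\bigr).
\]
Here we have used that small limits commute with $\kappa$-filtered colimits, and Lemma~\ref{lem:compact}(ii). The bijection sends $g$ to the family $\Pro(a,g)$, so it is natural in $X$. Hence $\Pro(\phi,c)$ is bijective, and $\phi$ is invertible by (P2).
\end{proof}

\section{Presentations and large cardinals}\label{sec:cardinals}

In this section we prove the statements in Table~\ref{tab:main}. We first construct presentations under compactness hypotheses. We then give two examples showing that the hypotheses are necessary, and finally assemble the equivalences.

\subsection{Constructing presentations}

Let $U\colon\M\to\Set$ be Beck with $|\M|\leq\nu$, and let $\Omega$ be as in Proposition~\ref{prop:embedding}.

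\begin{prop}\label{prop:topological}
If $(\mathrm L_\nu)$ holds, then $U\cong\Sem_t(\Str_t(U))$.
\end{prop}

\begin{proof}
A model $(d,\Gamma)$ of $\Str_t(U)$ is determined by its underlying $\Omega$-algebra, since $\Gamma$ preserves the projections $U^k\to U$. Likewise, homomorphisms of models are just $\Omega$-homomorphisms. Every object of $\M$ is a model. By Proposition~\ref{prop:embedding}, it remains to show that each model is a homomorphic image of an object of $\M$.

The function $\alpha\colon\Op_\M(d)\to d$ given by $\alpha(\gamma)=\Gamma(\gamma)(1_d)$ is locally constant. It is surjective, as it sends the $x$-th projection to $x$. By Lemma~\ref{lem:compact}(ii), $\alpha=r\circ\ev_i$ for some $i=(m,f)\in I_d$ and some surjection $r\colon Um\to d$.

Let $\gamma\in\Op_\M(n)$ and $g\colon n\to Um$. Since $\ev_i$ is surjective, there is $\delta\colon U^d\to U^n$ with $\delta_m(f)=g$. Comparing components gives $\Gamma(\delta)(1_d)=rg$. Hence
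\[
r(\gamma_m(g))=\alpha(\gamma\delta)=\Gamma(\gamma)\bigl(\Gamma(\delta)(1_d)\bigr)=\Gamma(\gamma)(rg),
\]
so $r$ is a homomorphism.
\end{proof}

\begin{prop}\label{prop:equational}
If $(\mathrm U_\nu)$ holds, then $\M$ is equationally presentable.
\end{prop}

\begin{proof}
Regard $\M$ as a full subcategory of $\M_\Omega$, and let $E$ consist of all equations that hold in $\M$. Let $A$ be an $\Omega$-algebra satisfying $E$, with underlying set $n$. For $i\in I_n$, put
\[
R_i=\bigl\{\bigl(\gamma_{m_i}(f_i),\gamma_A(1_n)\bigr)\bigm|\gamma\in\Op_{\M_\Omega}(n)\bigr\}\subseteq Um_i\times n .
\]
This set is closed under $\Omega$, and it projects onto both factors. If some $R_i$ is the graph of a function, then $A$ is a homomorphic image of $m_i$, so $A\in\M$.

Suppose not. For each $i$, choose operations $\gamma^i,\delta^i$ on $\M_\Omega$ that agree at $(m_i,f_i)$ and differ at $(A,1_n)$. Let $D$ be a fine ultrafilter on $I_n$. For $C\in\M_\Omega$ and $g\colon n\to C$, define
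\[
\gamma_C(g)=\lim\nolimits_D\gamma^i_C(g),\qquad \delta_C(g)=\lim\nolimits_D\delta^i_C(g).
\]
These are natural in $C$, so they are operations on $\M_\Omega$.

If $C\in\M$, then $(m_i,f_i)$ maps to $(C,g)$ for all sufficiently large $i$, so $\gamma_C(g)=\delta_C(g)$ by fineness. Thus $(\gamma,\delta)\in E$. But for $D$-almost all $i$,
\[
\gamma_A(1_n)=\gamma^i_A(1_n)\neq\delta^i_A(1_n)=\delta_A(1_n).
\]
This contradicts the assumption that $A$ satisfies $E$.
\end{proof}

\subsection{Two examples}

\begin{lem}\label{lem:retraction}
Let $Q\colon\M\to\M'$ be a functor over $\Set$ that induces bijections $\Op_{\M'}(n)\to\Op_\M(n)$ for all $n$. If $\M$ lies in the monadic hull, then $Q$ has a retraction over $\Set$.
\end{lem}

\begin{proof}
The morphism $\Str_0(Q)$ is invertible. By adjointness, composition with $Q$ is a bijection from functors $\M'\to\N$ over $\Set$ to functors $\M\to\N$ over $\Set$, whenever $\N$ is monadic. The class of $\N$ with this property is closed under limits. So we may take $\N=\M$.
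\end{proof}

\begin{ex}\label{ex:empty}
Suppose that $(\mathrm L_\nu)$ fails, witnessed by a system $(X_i)$. Let
\[
\M=\colim_i\,(X_i/\Set),
\]
with its forgetful functor $U$. It is Beck by Theorem~\ref{thm:filtered}, and $|\M|\leq\nu$. The $n$-ary operations on $X_i/\Set$ form the set $n+X_i$, so
\[
\Op_\M(n)=\lim_i\,(n+X_i)=n .
\]
Thus the only operations are the projections, and $U$ induces a bijection on operations as a functor $\M\to\Set$ over $\Set$. However, no object of $\M$ lies over $\varnothing$. By Lemma~\ref{lem:retraction}, $\M$ is not in the monadic hull.

Nor is $U$ isomorphic to any $\Sem_t(L)$. If it were, each $l\colon Ln\to Lk$ would act on $\M$ by composition with a unique function $k\to n$. By uniqueness, these functions would depend functorially on $l$, and would define a model structure on $\varnothing$. That structure is continuous, since each $\Set(k,\varnothing)$ has at most one element. So some object of $\M$ would lie over $\varnothing$.
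\end{ex}

\begin{ex}\label{ex:constants}
Let $\M'$ be the category of small sets with a family of constants $(c_\xi)_{\xi\leq\kappa}$. Let $\M$ be the full subcategory in which $c_\xi=c_\kappa$ for all sufficiently large $\xi<\kappa$. It is the union of a $\kappa$-chain of monadic categories $(\beta+1)/\Set$, so it is Beck and has size $\kappa$.

The operations on $\M$ form the limit of the sets $n+(\beta+1)$, with transition maps $\xi\mapsto\min(\xi,\beta)$ on the second summand. This limit is $n+(\kappa+1)$. So the operations are exactly the projections and the constants $c_\xi$. On the other hand, \eqref{eq:op} identifies the $n$-ary operations on $\M'$ with the $\kappa$-complete ultrafilters on $n+(\kappa+1)$.

There is no retraction $R\colon\M'\to\M$ over $\Set$. Given one, fix $\xi<\kappa$ and consider the nullary operation $c_\xi R$ on $\M'$. The characteristic function of $\{\xi\}$ defines an object of $\M$, on which $c_\xi R$ agrees with $c_\xi$. So the ultrafilter corresponding to $c_\xi R$ contains $\{\xi\}$, and $c_\xi R=c_\xi$. Thus $R$ preserves $c_\xi$ for every $\xi<\kappa$. This is impossible for an object in which these constants are not eventually equal.

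We draw two conclusions. First, if $\kappa$ is not measurable, all the ultrafilters above are principal. Then $\M\to\M'$ induces a bijection on operations, so $\M$ is not in the monadic hull by Lemma~\ref{lem:retraction}.

Second, whatever $\kappa$ is, $\M$ is not the category of models of a discrete proto-theory $L$. Otherwise each morphism of $L$ would act on $\M$ by a unique tuple of projections and constants. The same tuples would make each object of $\M'$ a model of $L$, giving a retraction. This proves the last row of Table~\ref{tab:main}.
\end{ex}

\subsection{The equivalences}

\begin{thm}\label{thm:weak}
\begin{enumerate}[(i)]
\item Every Beck functor $\M\to\Set$ with $|\M|\leq\kappa$ is isomorphic to $\Sem_t(L)$ for some topological proto-theory $L$ if and only if $\kappa$ is weakly compact.
\item Every Beck functor $\M\to\Set$ with $|\M|\leq\kappa$ is equationally presentable if and only if $\kappa$ is measurable.
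\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cardinals}, part (i) follows from Proposition~\ref{prop:topological} and Example~\ref{ex:empty}. Part (ii) follows from Proposition~\ref{prop:equational} and Example~\ref{ex:constants}, since equationally presentable categories lie in the monadic hull.
\end{proof}

\begin{thm}\label{thm:strong}
The following are equivalent:
\begin{enumerate}[(i)]
\item $\kappa$ is strongly compact;
\item every Beck functor into $\Set$ is isomorphic to $\Sem_t(L)$ for some topological proto-theory $L$;
\item every Beck functor into $\Set$ is equationally presentable;
\item for every locally presentable $\B$, the monadic hull over $\B$ is $\Beck(\B)$;
\item the functor $\Str_0\colon\Beck(\Set)^{\op}\to\PTh$ is monadic up to equivalence, and so identifies $\PMnd(\Set)$ with the category of algebras for the monad $\Str_0\Sem_0$.
\end{enumerate}
\end{thm}

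\begin{proof}
If (i) fails, then some $(\mathrm L_\nu)$ fails. Example~\ref{ex:empty} then contradicts (ii), (iii) and (iv). It also contradicts (v), because it gives a non-invertible morphism that $\Str_0$ inverts.

Assume (i). Statements (ii) and (iii) are Propositions~\ref{prop:topological} and~\ref{prop:equational}.

\medskip
\emph{Proof of (iv).} The monadic hull is contained in the reflective subcategory $\Beck(\B)$. Conversely, let $\M\to\B$ be Beck. Form the product over $\B$ of the categories $\B^S$, indexed by all pairs consisting of a monad $S$ and a functor $\M\to\B^S$ over $\B$. There is a canonical functor from $\M$ to this product. Let $\M'$ be the intersection of all subcategories of the product that contain its image and lie in the monadic hull. Then $\M'$ lies in the hull, and we have a functor $Q\colon\M\to\M'$.

Every functor $\M\to\B^S$ over $\B$ extends along $Q$, by a product projection. The extension is unique, because the equaliser of two extensions is one of the subcategories that we intersected.

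For $b,b'\in\B$, let $\N$ be the category of objects $c$ equipped with a function $\B(b,c)\to\B(b',c)$. This is the category of algebras for the accessible endofunctor $\B(b,-)\cdot b'$, so it is monadic. Functors into $\N$ over $\B$ are precisely operations of type $(b,b')$. Thus $Q$ induces a bijection on operations, and it is an isomorphism by Proposition~\ref{prop:conservative}.

\medskip
\emph{Proof of (v).} The functor has left adjoint $\Sem_0$, and it reflects isomorphisms by Proposition~\ref{prop:conservative}. Its domain has coequalisers, given by equalisers in $\CAT/\Set$. By the monadicity theorem \cite[\S VI.7]{MacLane}, it suffices to show that it preserves coequalisers of $\Str_0$-split pairs.

Let $F,G\colon\M\rightrightarrows\M'$ be morphisms in $\Beck(\Set)$, with equaliser the full subcategory $\N\subseteq\M$. Write $u,v\colon\Op_{\M'}\rightrightarrows\Op_\M$ for the induced maps. They are continuous and preserve substitution. Suppose they have a split coequaliser $q$ in $\PTh$, with $qs=1$, $ut=1$ and $vt=sq$. Let $\theta$ be the kernel of $q$ on each $\Op_\M(n)$. Then
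\begin{equation}\label{eq:theta}
\gamma\mathrel\theta\delta\iff \gamma=uw,\ \delta=uw'\ \text{ and }\ vw=vw'\ \text{ for some }w,w'\in\Op_{\M'}(n).
\end{equation}
For the forward implication take $w=t\gamma$ and $w'=t\delta$; the converse follows from $qu=qv$. By \eqref{eq:theta}, $\theta$ is compatible with substitution. It is also the continuous image of a closed subset of $\Op_{\M'}(n)^2$, so it is closed by Lemma~\ref{lem:closed}.

Objects of $\M'$ are determined by their operations (Proposition~\ref{prop:embedding}), and $\theta$ is the equivalence relation generated by the pairs $(uw,vw)$. So $\N$ consists of the objects on which $\theta$-related operations agree. We shall show that the restriction map
\[
\rho\colon\Op_\M(n)\to\Op_\N(n)
\]
is surjective with kernel $\theta$. This suffices: the other hom-sets of our theories are powers of these, and powers preserve split coequalisers.

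The subcategory $\N$ is closed under subalgebras. So the pairs indexing the limit \eqref{eq:op} for $\N$ belong to $I_n$. Since each $\ev_i$ is surjective, $\rho$ has dense image. By Lemma~\ref{lem:closed}, it is surjective.

The kernel of $\rho$ contains $\theta$. Suppose that $\gamma,\delta\in X=\Op_\M(n)$ are not $\theta$-related. We construct an object of $\N$ on which they differ. Substitution makes $X$ an algebra for the operations on $\M$, and each $\ev_i$ is a homomorphism. Let $\theta_i\subseteq(Um_i)^2$ be the image of $\theta$, and let $C_i\subseteq X^2$ be the preimage of $\theta_i$. Each $C_i$ is reflexive, symmetric and compatible with all operations, and contains $\theta$ and $\ker\ev_i$. Since $\theta$ is closed, $\bigcap_iC_i=\theta$.

We claim that for each $i$ there is $j\geq i$ with $C_j\circ C_j\subseteq C_i$. The sets
\[
W_j=\{(x,y,z)\in(Um_j)^3\mid (x,y),(y,z)\in\theta_j\}
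\]
form an inverse system. As $\theta$ is closed, its limit is the set of triples in $X$ with $x\mathrel\theta y\mathrel\theta z$. By Lemma~\ref{lem:compact}(i), there is $j\geq i$ such that the image in $W_i$ of every member of $W_j$ comes from such a triple. Transitivity of $\theta$ now gives the claim.

Choose $i_0$ with $(\gamma,\delta)\notin C_{i_0}$, and then $i_0\leq i_1\leq\cdots$ with $C_{i_{k+1}}\circ C_{i_{k+1}}\subseteq C_{i_k}$. The intersection $C=\bigcap_kC_{i_k}$ is transitive, hence a congruence. It contains $\theta$ and does not contain $(\gamma,\delta)$.

Since $\kappa$ is uncountable, the $i_k$ have an upper bound $j$, and $C$ contains $\ker\ev_j$. So $X/C$ is a homomorphic image of $m_j$. By Proposition~\ref{prop:embedding} it is isomorphic to an object $m$ of $\M$. Every tuple in $m$ lifts to $X$, and $\theta$ is compatible with substitution, so $m\in\N$. Finally, $\gamma$ and $\delta$ differ on the tuple in $m$ given by the classes of the projections.
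\end{proof}

\begin{remark}
Avery identifies $\Str_0\Sem_0$ with the codensity monad of the inclusion $\Mnd(\Set)\to\PTh$ \cite[\S8.2]{Avery}. Profinite groups are the algebras for the codensity monad of finite groups in groups, and he asks for a corresponding description of his convenient category. Statement (v) shows that pro-monads on $\Set$ have this description exactly when $\kappa$ is strongly compact.
\end{remark}

\section{Open questions}

We end with two problems that our methods leave open.

Theorem~\ref{thm:recognition} recognises pullbacks of monadic functors only among flat functors. Flatness is used in every step of the proof that $K$ is invertible, but a pullback of a monadic functor need not be flat.

\begin{question}
Is there an intrinsic characterisation of all pullbacks of monadic functors?
\end{question}

Theorem~\ref{thm:strong}(iv) applies to every locally presentable base, but it allows limits to be iterated. Our presentations by a single set of equations, and our description of pro-monads as algebras, use the splitting of surjections in $\Set$.

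\begin{question}
If $\kappa$ is strongly compact, for which locally presentable categories do the analogues of Theorem~\ref{thm:strong}(iii) and (v) hold?
\end{question}

\end{document}
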